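\documentclass{amsproc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ap}{\overline{A}_{\fp}}
\newcommand{\pis}{\pi_{A,\mathrm{split}}}
\newcommand{\pig}{\pi'_{A,\mathrm{split}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Primes of split reduction for abelian surfaces by double counting}
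\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian surface over a number field with geometric endomorphism ring $\Z$. T.~Wang used the square sieve to give three conditional bounds for the number of primes of norm at most $x$ at which $A$ has split reduction. We derive all three by counting, in two ways, the pairs of primes $(\fp,\ell)$ for which the Frobenius at $\fp$ is diagonalizable on $A[\ell]$. The proof needs no sieve, no count of matrices with given characteristic polynomial, and no classification of Weil polynomials. Under the Generalized Riemann Hypothesis it gives the exponent $\frac{17}{18}$, where Wang has $\frac{41}{42}$, or $\frac{21}{22}$ with Artin's conjecture. We also give short proofs of stronger forms of Wang's bounds for surfaces with real or complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an absolutely simple abelian surface over a number field $K$, and write $N_A$ for the norm of its conductor. At a prime $\fp\nmid N_A$ of $K$, the reduction $\Ap$ is said to \emph{split} over an extension of the residue field $\F_\fp$ if it becomes isogenous there to a product of two elliptic curves. We study the functions
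\begin{align*}
\pis(x)&:=\#\{\fp\nmid N_A: N(\fp)\le x,\ \Ap \text{ splits over } \F_\fp\},\\
\pig(x)&:=\#\{\fp\nmid N_A: N(\fp)\le x,\ \Ap \text{ splits over } \overline{\F}_\fp\},
\end{align*}
which satisfy $\pis(x)\le\pig(x)$.

Murty and Patankar \cite{MuPa08} conjectured, in any dimension, that split reductions have density zero exactly when $\End_{\overline K}(A)$ is commutative. For principally polarized surfaces with $\End_{\overline K}(A)\simeq\Z$, Achter and Howe \cite{AcHo17} expect $\pis(x)$ to have order $x^{1/2}/\log x$. Under the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH), Achter \cite{Ac12} and Zywina \cite{Zy08,Zy14} saved a power of $x$ by means of the large sieve. For surfaces with $\End_{\overline K}(A)\simeq\Z$ their exponent is $\frac{51}{52}$.

Wang \cite[Theorem 1]{Wa22} improved this with the square sieve, bounding $\pis(x)$, and also $\pig(x)$, by
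\begin{enumerate}
\item[(a)] $O(x^{41/42}(\log x)^{1/21})$ under GRH;
\item[(b)] $O(x^{21/22}(\log x)^{1/11})$ under GRH and Artin's Holomorphy Conjecture (AHC);
\item[(c)] $O(x^{5/6}(\log x)^{1/3})$ under GRH, AHC and the Pair Correlation Conjecture (PCC).
\end{enumerate}
We know of no other proof of these bounds. Our aim is to give a simpler one, which yields the following.

\begin{theorem}\label{main}
Let $A/K$ be an abelian surface with $\End_{\overline K}(A)\simeq\Z$. For all large $x$,
\begin{enumerate}
\item[(i)] under GRH,
\[
\pig(x)\ll_{A,K}x^{\frac{17}{18}}(\log x)^{\frac19};
\]
\item[(ii)] under GRH, AHC and PCC,
\[
\pig(x)\ll_{A,K}x^{\frac56}(\log x)^{\frac13}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main-RM}
Let $A/K$ be an abelian surface for which $\End_{\overline K}(A)=\End_K(A)$ is an order in a real quadratic field $F$. For all large $x$,
\begin{enumerate}
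\item[(i)] under GRH,
\[
\pis(x)\ll_{A,K}x^{\frac56}(\log x)^{-\frac13};
\]
\item[(ii)] under GRH, AHC and PCC,
\[
\pis(x)\ll_{A,K}x^{\frac23}(\log x)^{\frac13}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main-CM}
Let $A/K$ be an absolutely simple abelian surface for which $\End_K(A)$ is an order in a quartic CM field $F$. Then $\Ap$ is simple over $\F_\fp$ for every prime $\fp\nmid N_A$ of degree $1$. In particular, unconditionally,
\[
\pis(x)\ll_K x^{\frac12}/\log x.
\]
\end{theorem}

Since $\frac{17}{18}<\frac{21}{22}<\frac{41}{42}$, Theorem \ref{main}(i) contains both (a) and (b), and Theorem \ref{main}(ii) is (c). In the same way, Theorem \ref{main-RM} contains the three bounds of \cite[Theorem 2]{Wa22}, whose exponents are $\frac{11}{12}$, $\frac67$ and $\frac23$. Theorem \ref{main-CM} contains \cite[Theorem 3]{Wa22}, which has exponent $\frac23$ under GRH and further hypotheses. It is a direct consequence of the classical theory of complex multiplication.

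To prove Theorem \ref{main}, we ask when $\Frob_\fp$ is diagonalizable on $A[\ell]$.
\begin{itemize}
\item For fixed $\ell$, this happens for at most $\frac18$ of the primes $\fp$. Indeed, a diagonalizable element of $\GSp_4(\F_\ell)$ fixes at least eight flags, while the average element fixes one.
\item For fixed $\fp$, it happens for at least $\frac18$ of the primes $\ell$, because the Frobenius eigenvalues generate a field of degree dividing $8$. If $\Ap$ splits, the degree is at most $4$ and the proportion is at least $\frac14$.
\end{itemize}
The two counts are compatible only if split reductions are rare, and their error terms say how rare.

As in \cite{Wa22}, we rely on Serre's open image theorem and on effective forms of the Chebotarev Density Theorem. We do not need the square sieve, the composite levels $\ell_1\ell_2$, Chavdarov's count of symplectic matrices with given characteristic polynomial, or the cancellation of second-order terms in the sizes of conjugacy sets. The Maisner--Nart classification of Weil polynomials also disappears, together with the separate estimates for its exceptional cases. The one additional tool is a standard smoothed prime ideal theorem. We apply it, and hence GRH, to the fields generated by Frobenius eigenvalues. This is within the hypothesis of \cite[Theorem 1]{Wa22}, although the proof there invokes GRH only for subfields of division fields.

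The ingredients have precedents. Breuillard and Varj\'u \cite{BrVa19} showed under GRH that random polynomials are irreducible by averaging their number of roots modulo auxiliary primes and exchanging the two averages, and Eberhard \cite{Eb22} did the same for characteristic polynomials of random matrices. Our double count transfers their strategy to Frobenius elements. Burungale, Hida and Lai \cite{BuHiLa24} count primes with a prescribed Frobenius field by the Selberg sieve. They use, as we do, a bound for the discriminant of that field and the fact that Frobenius lies in a Borel subgroup modulo the primes that split in it. Passing to the fixed field of a Borel subgroup to reduce the error term goes back to Murty, Murty and Saradha \cite{MuMuSa88}, and replacing an indicator function by a better class function is studied by Bella\"iche \cite{Be16}. Detecting absolute simplicity through a Galois group follows \cite{Ch97,Zy08}, and working modulo scalars follows \cite{CoDa08,Wa22}.

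Sections \ref{sec-analytic}, \ref{sec-groups} and \ref{sec-frob} contain the analytic, group-theoretic and arithmetic lemmas. The theorems are proved in Section \ref{sec-proofs}. In Section \ref{sec-final} we lower the exponent $\frac{17}{18}$ to $\frac{13}{14}$ for $\pis(x)$.

\bigskip
\noindent{\bf Notation}
\begin{itemize}
\item The letters $p$ and $\ell$ denote rational primes, and $\Li(x)=\int_2^x dt/\log t$.
\item A number field $L$ has degree $n_L$ and discriminant $d_L$. It has $\pi_L(x)$ primes of norm at most $x$, and $\nu_L(\ell)\le n_L$ primes of norm exactly $\ell$. A prime has degree $1$ if its norm is a rational prime. The primes of larger degree contribute $O(n_Lx^{1/2}/\log x)$ to $\pi_L(x)$.
\item For a finite group $G$, the set of conjugacy classes is $G^{\#}$.
\item AHC and PCC are meant as in \cite{MuMuWo18}. They enter only through Theorem \ref{CDT}(ii).
\end{itemize}

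\section{Effective prime ideal and Chebotarev theorems}\label{sec-analytic}

Consider a finite Galois extension $L/K$ with group $G$ and a union $\cC\subseteq G$ of conjugacy classes. Let $\pi_\cC(x,L/K)$ count the primes of $K$ of norm at most $x$ that are unramified in $L$ and have Frobenius in $\cC$. Put
\[
M(L/K):=[L:K]\,|d_K|^{1/n_K}\prod p,
\]
where $p$ runs over the rational primes lying below a prime of $K$ that ramifies in $L$.

\begin{theorem}\label{CDT}
Let $x\ge2$.
\begin{enumerate}
\item[(i)] Under GRH, every number field $L$ satisfies, with an absolute implied constant,
\[
\pi_L(x)=\Li(x)+O\big(x^{\frac12}(\log|d_L|+n_L\log x)\big).
\]
\item[(ii)] Under GRH, AHC and PCC,
\[
\pi_\cC(x,L/K)=\frac{|\cC|}{|G|}\Li(x)+O_K\bigg(\Big(\frac{|\cC|\,|G^{\#}|}{|G|}\Big)^{\frac12}x^{\frac12}\log\big(M(L/K)x\big)\bigg).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is the theorem of Lagarias and Odlyzko \cite{LaOd77}, in the form \cite[Th\'eor\`eme 4]{Se81}, for the trivial extension $L/L$. Part (ii) is \cite[Theorem 1.2]{MuMuWo18}.
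\end{proof}

\begin{lemma}\label{hensel}
If $K\subseteq K'\subseteq L$, then $\log|d_{K'}|\le n_{K'}\log M(L/K)$.
\end{lemma}
\begin{proof}
For $K'=L$ this is Hensel's bound \cite[Propositions 5 and 6]{Se81}. The general case follows because $d_{K'}^{[L:K']}$ divides $d_L$.
\end{proof}

The next lemma bounds $\pi_\cC$ without computing the size of $\cC$.

\begin{lemma}\label{fixed}
Suppose that $G$ acts transitively on a set $\Omega$ and that each element of $\cC$ fixes at least $m\ge1$ points. Then, for $x\ge 2$,
\[
\pi_\cC(x,L/K)\le\frac{\Li(x)}{m}+O_K\Big(B\,x^{\frac12}\log\big(M(L/K)x\big)\Big),
\]
where $B=|\Omega|/m$ under GRH, and $B=(|G^{\#}|/m)^{1/2}$ under GRH, AHC and PCC.
\end{lemma}
\begin{proof}
Let $K'$ be the fixed field of the stabilizer of a point, so that $[K':K]=|\Omega|$. If $\fp$ is unramified in $L$, the fixed points of its Frobenius on $\Omega$ correspond to the primes of $K'$ above $\fp$ with norm $N(\fp)$. Hence $m\,\pi_\cC(x,L/K)\le\pi_{K'}(x)$, and the first bound follows from Theorem \ref{CDT}(i) and Lemma \ref{hensel}. Burnside's lemma gives $m|\cC|\le|G|$, so the second follows from Theorem \ref{CDT}(ii).
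\end{proof}

We shall average over $\ell$ with a smooth weight, whose only purpose is to save a logarithm. Fix a smooth function $\phi\ge0$ supported in $[1,2]$ with $\int\phi=1$. For $z\ge2$ put
\[
w(\ell):=z^{-1}\phi(\ell/z)\log\ell.
\]

\begin{lemma}\label{smooth}
Under GRH, uniformly for $z\ge 2$ and for number fields $L$ of degree at most $8$,
\[
\sum_\ell\nu_L(\ell)w(\ell)=1+O\big(z^{-\frac12}\log(2|d_L|)\big).
\]
In particular, $\sum_\ell w(\ell)=1+O(z^{-1/2})$.
\end{lemma}
\begin{proof}
This is the usual explicit formula; compare \cite[\S5.5]{IwKo04}. The Mellin transform $\Phi(s)=\int_0^\infty\phi(u)u^{s-1}\,du$ is entire, decays rapidly in vertical strips, and has $\Phi(1)=1$. Integrate $-\Phi(s)z^s\zeta_L'(s)/\zeta_L(s)$ along $\operatorname{Re}s=2$ and move the contour to $s=-\frac12+it$. On that line the functional equation gives $\zeta_L'/\zeta_L\ll\log(|d_L|(|t|+2))$, and the residue at $s=0$ is $O(1)$. Thus
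\[
\sum_{\lambda}\sum_{j\ge1}\phi\big(N(\lambda)^j/z\big)\log N(\lambda)=z-\sum_\rho\Phi(\rho)z^\rho+O\big(\log(2|d_L|)\big),
\]
where $\lambda$ runs over the primes of $L$ and $\rho$ over the nontrivial zeros of $\zeta_L$. There are $O(\log(|d_L|(|t|+2)))$ zeros with $|\operatorname{Im}\rho-t|\le1$ \cite[Lemma 5.4]{LaOd77}, so under GRH the sum over $\rho$ is $O(z^{1/2}\log(2|d_L|))$. On the left, the terms in which $N(\lambda)^j$ is not a rational prime contribute $O(z^{1/2})$. Now divide by $z$.
\end{proof}

\section{Fixed points in finite general symplectic groups}\label{sec-groups}

For an odd prime $\ell$, set
\[
G(\ell):=\GSp_4(\F_\ell),\qquad \GG(\ell):=\{(g_1,g_2)\in\GL_2(\F_\ell)^2:\det g_1=\det g_2\}.
\]
Both groups act on $\F_\ell^4$ and contain the scalars. We write $P(\ell)$ and $\PP(\ell)$ for their quotients by the scalars. The groups $\GG(\ell)$ and $\PP(\ell)$ are needed only for Theorem \ref{main-RM}.

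A \emph{flag} in the symplectic space $\F_\ell^4$ is a pair consisting of a line $U$ and a plane $W$ with $U\subset W\subset U^\perp$. \emph{Diagonalizable} always means diagonalizable as a linear map over $\F_\ell$.

\begin{lemma}\label{flags}
There are $O(\ell^4)$ flags, and $P(\ell)$ permutes them transitively. A diagonalizable element of $G(\ell)$ fixes at least $8$ of them.
\end{lemma}
\begin{proof}
There are $(\ell^4-1)/(\ell-1)$ choices for $U$, and then $\ell+1$ for $W$. Every flag has the form $(\langle e_1\rangle,\langle e_1,e_2\rangle)$ for some symplectic basis $e_1,e_2,f_1,f_2$, which gives transitivity. A diagonalizable element fixes at least four lines $U$. For each of them it acts diagonalizably on the plane $U^\perp/U$, and so fixes at least two lines $W/U$.
\end{proof}

\begin{lemma}\label{conjugators}
The rule $(g_1,g_2)\cdot h=g_1hg_2^{-1}$ defines a transitive action of $\PP(\ell)$ on $\SL_2(\F_\ell)$. If $g_1$ and $g_2$ have the same separable characteristic polynomial, then $(g_1,g_2)$ has at least $\ell-1$ fixed points.
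\end{lemma}
\begin{proof}
Scalars act trivially, and the pairs $(g_1,1)$ already act transitively. Under the hypothesis, the solutions $h\in\GL_2(\F_\ell)$ of $g_1=hg_2h^{-1}$ form a coset of the centralizer of $g_2$. This centralizer is $\F_\ell^\times\times\F_\ell^\times$ or $\F_{\ell^2}^\times$, and the determinant maps it onto $\F_\ell^\times$. So $\ell-1$ or $\ell+1$ of the solutions have determinant $1$.
\end{proof}

The last lemma is used only for the bounds under PCC.

\begin{lemma}\label{classes}
We have $|P(\ell)^{\#}|\ll\ell^2$ and $|\PP(\ell)^{\#}|\ll\ell^2$.
\end{lemma}
\begin{proof}
The groups $\Symp_4(\F_\ell)$ and $\SL_2(\F_\ell)^2$ have $\ell^2+5\ell+10$ and $(\ell+4)^2$ conjugacy classes; see \cite{Sr68} for the first. Their images in $P(\ell)$ and $\PP(\ell)$ have no more classes than this, and have index $2$. Finally, $|G^{\#}|\le[G:H]\,|H^{\#}|$ for every subgroup $H$ of a finite group $G$ \cite{Ga70}.
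\end{proof}

\section{Frobenius fields of abelian surfaces}\label{sec-frob}

\subsection{Galois representations and $q$-Weil polynomials}
Let $A/K$ be an abelian surface. We use the open image theorems of Serre and Ribet.

\begin{theorem}\label{image}
For all $\ell$ larger than a constant depending on $A$ and $K$, the following hold.
\begin{enumerate}
\item[(i)] If $A$ is as in Theorem \ref{main}, the image of $\Gal(\overline K/K)$ acting on $A[\ell]$ is $G(\ell)$.
\item[(ii)] If $A$ is as in Theorem \ref{main-RM} and $\ell$ splits in $F$, the image is $\GG(\ell)$, and the common determinant is the cyclotomic character modulo $\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorem 1.3, Corollary 1.5 and Remark 1.6]{Lo16}, and \cite[\S4.5]{Ri76} for the determinant.
\end{proof}

In either case, let $K_\ell$ be the subfield of $K(A[\ell])$ fixed by the scalars. Its Galois group over $K$ is $P(\ell)$ or $\PP(\ell)$, and it is unramified outside $\ell N_A$ \cite{SeTa68}. Therefore
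\begin{equation}\label{logM}
\log\big(M(K_\ell/K)x\big)\ll_{A,K}\log x\qquad(\ell\le x).
\end{equation}

Now let $\fp\nmid N_A$ have norm $q$. We recall Weil's results; see \cite[\S\S19--22]{Mu70} and \cite{Ta66}. For $\ell\nmid q$, the element $\Frob_\fp$ acts semisimply on $T_\ell(A)\otimes\Q_\ell$. Its characteristic polynomial $P_{A,\fp}\in\Z[X]$ is that of the Frobenius endomorphism of $\Ap$, and
\[
P_{A,\fp}(X)=(X-\alpha)(X-\bar\alpha)(X-\beta)(X-\bar\beta),\qquad \alpha\bar\alpha=\beta\bar\beta=q.
\]
The \emph{Frobenius field} is the splitting field $L_\fp:=\Q(\alpha,\beta)$, and we write $n_\fp$ for its degree. Let $R_\fp\in\Z[X]$ be the product of the distinct monic irreducible factors of $P_{A,\fp}$, and put $D_\fp:=q\,|\disc R_\fp|$. Any two roots differ by at most $2\sqrt q$, so $1\le D_\fp\le q(4q)^6$. Only primes dividing $D_\fp$ can ramify in $L_\fp$. By Lemma \ref{hensel} for $L_\fp/\Q$, we conclude that
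\begin{equation}\label{logD}
\log D_\fp\ll\log q,\qquad \log|d_{L_\fp}|\ll\log q,
\end{equation}
with absolute constants.

\begin{lemma}\label{diag}
If $\ell\nmid D_\fp$ and $\nu_{L_\fp}(\ell)>0$, then $\Frob_\fp$ is diagonalizable on $A[\ell]$.
\end{lemma}
\begin{proof}
By semisimplicity, $R_\fp(\Frob_\fp)$ vanishes on $T_\ell(A)$, and hence on $A[\ell]$. Reducing the roots of $R_\fp$ modulo a prime of norm $\ell$ shows that $R_\fp$ is a product of linear factors over $\F_\ell$. These are distinct because $\ell\nmid\disc R_\fp$.
\end{proof}

\subsection{Split reductions}
The proof of Theorem \ref{main} needs only the following fact about splitting.

\begin{lemma}\label{degree}
The degree $n_\fp$ divides $8$. If $\Ap$ splits over $\overline\F_\fp$, then $n_\fp\le4$.
\end{lemma}
\begin{proof}
The coefficients of $P_{A,\fp}$ show that $\alpha+\bar\alpha$ and $\beta+\bar\beta$ have rational sum and product. So each step of the tower $\Q\subseteq\Q(\alpha+\bar\alpha)\subseteq\Q(\alpha)\subseteq\Q(\alpha,\beta)$ has degree at most $2$, and $n_\fp\mid 8$.

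Suppose that $n_\fp=8$ and that $\Ap$ splits over $\F_{q^r}$. The group $\Gal(L_\fp/\Q)$ has order $8$ and embeds in $S_4$, so it is dihedral. Complex conjugation is central in it, since it sends each root $\gamma$ to $q/\gamma$. It is therefore a square, and so it acts trivially on every quadratic subfield of $L_\fp$. Now $\alpha^r$ and $\beta^r$ are Frobenius eigenvalues of elliptic curves, so they have degree at most $2$ and must be real. Thus $\alpha^{2r}=\beta^{2r}=q^r$, and $L_\fp$ lies in the abelian extension $\Q(\sqrt q,e^{\pi i/r})$ of $\Q$. This is a contradiction.
\end{proof}

\section{Proofs of the theorems}\label{sec-proofs}

From now on $x$ is large, and implied constants may depend on $A$ and $K$.

\subsection{Proof of Theorem \ref{main}}
Put $\kappa=4$ in case (i) and $\kappa=1$ in case (ii), and take
\[
z:=\big(x^{\frac12}/\log x\big)^{\frac{2}{2\kappa+1}}.
\]
The weight $w$ is supported on primes $\ell\in(z,2z)$. These are at most $x$ and are large enough for Theorem \ref{image}. Let $\cA$ be the set of primes $\fp\nmid N_A$ with $N(\fp)\le x$. By Theorem \ref{CDT}(i),
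\begin{equation}\label{total}
|\cA|=\Li(x)+O(x^{\frac12}\log x).
\end{equation}
Define $\delta(\fp,\ell)=1$ if $\fp\nmid\ell$ and $\Frob_\fp$ is diagonalizable on $A[\ell]$, and $\delta(\fp,\ell)=0$ otherwise.

First fix $\ell\in(z,2z)$. Apply Lemma \ref{fixed} to $K_\ell/K$, taking for $\Omega$ the set of flags and for $\cC$ the image in $P(\ell)$ of the diagonalizable elements. By Lemmas \ref{flags} and \ref{classes} we may take $m=8$, and then $B\ll z^\kappa$. With \eqref{logM} this gives
\begin{equation}\label{column}
\sum_{\fp\in\cA}\delta(\fp,\ell)\le\frac{\Li(x)}{8}+O\big(z^\kappa x^{\frac12}\log x\big).
\end{equation}

Next fix $\fp\in\cA$. We have $\nu_{L_\fp}(\ell)/n_\fp\le1$ for all $\ell$, so Lemma \ref{diag} gives $\delta(\fp,\ell)\ge\nu_{L_\fp}(\ell)/n_\fp$ whenever $\ell\nmid D_\fp$. The primes dividing $D_\fp$ have total weight $O(z^{-1}\log D_\fp)$. By Lemma \ref{smooth} and \eqref{logD}, uniformly in $\fp$,
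\begin{equation}\label{row}
\sum_\ell\delta(\fp,\ell)w(\ell)\ge\frac1{n_\fp}-O\big(z^{-\frac12}\log x\big).
\end{equation}

Now consider $S:=\sum_{\fp\in\cA}\sum_\ell\delta(\fp,\ell)w(\ell)$. By Lemma \ref{degree}, we have $1/n_\fp\ge\frac18$ for every $\fp$, and $1/n_\fp\ge\frac14$ for the primes counted by $\pig(x)$. Summing \eqref{row} over $\fp$ and using $|\cA|\ll x/\log x$, we get
\[
S\ge\frac{|\cA|+\pig(x)}{8}-O\big(xz^{-\frac12}\big).
\]
Summing \eqref{column} against the weights $w(\ell)$, whose total is $1+O(z^{-1/2})$, we get
\[
S\le\frac{\Li(x)}{8}+O\big(xz^{-\frac12}+z^\kappa x^{\frac12}\log x\big).
\]
By \eqref{total} the main terms cancel, leaving
\begin{equation}\label{final}
\pig(x)\ll xz^{-\frac12}+z^\kappa x^{\frac12}\log x\ll x^{1-\frac1{4\kappa+2}}(\log x)^{\frac1{2\kappa+1}}.
\end{equation}
This is (i) for $\kappa=4$ and (ii) for $\kappa=1$. \qed

\subsection{Proof of Theorem \ref{main-RM}}
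Let $\fp\nmid N_A$ have prime norm $p\le x$, and suppose that $\Ap$ is isogenous over $\F_p$ to $E_1\times E_2$. We first show, by the argument of \cite[\S4.2]{Wa22}, that $E_1$ and $E_2$ are isogenous over $\F_p$. The field $F$ embeds in $\End_{\F_p}(\Ap)\otimes\Q$. If the curves were not isogenous, this algebra would be the product of their endomorphism algebras, and $F$ would embed in each factor. But the endomorphism algebra of an elliptic curve contains no real quadratic field. Hence
\[
P_{A,\fp}(X)=(X^2-aX+p)^2,\qquad a\in\Z,\quad 0<p(4p-a^2)\le4x^2.
\]

Let $\ell\nmid p(4p-a^2)$ be as in Theorem \ref{image}(ii). Then $\Frob_\fp$ acts on $A[\ell]$ as a pair $(g_1,g_2)$ with both determinants equal to $p$. Comparing coefficients, the traces satisfy $t_1+t_2=2a$ and $t_1t_2=a^2$ in $\F_\ell$, so $t_1=t_2=a$. Thus $g_1$ and $g_2$ have the same separable characteristic polynomial. Let $\cC(\ell)\subseteq\PP(\ell)$ be the image of the set of all pairs with this property.

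Put $\kappa=2$ in case (i) and $\kappa=\frac12$ in case (ii), and take
\[
z:=\big(x^{\frac12}/(\log x)^2\big)^{\frac1{\kappa+1}}\ge x^{\frac17}.
\]
For large $x$ we can choose fifteen primes $\ell_1,\dots,\ell_{15}\in(z,2z)$ that split in $F$. Their product exceeds $4x^2$. So for each $\fp$ as above, some $\ell_i$ does not divide $p(4p-a^2)$, and $\fp$ is counted by $\pi_{\cC(\ell_i)}(x,K_{\ell_i}/K)$. By Lemmas \ref{conjugators} and \ref{classes}, Lemma \ref{fixed} applies with $\Omega=\SL_2(\F_{\ell_i})$, $m=\ell_i-1$ and $B\ll z^\kappa$. Using \eqref{logM}, and adding the $O(x^{1/2})$ primes of degree greater than $1$, we obtain
\[
\pis(x)\ll\frac{x}{z\log x}+z^\kappa x^{\frac12}\log x\ll x^{1-\frac1{2\kappa+2}}(\log x)^{\frac{1-\kappa}{1+\kappa}}.
\]
This is (i) for $\kappa=2$ and (ii) for $\kappa=\frac12$. \qed

\subsection{Proof of Theorem \ref{main-CM}}
Let $\fp\nmid N_A$ have prime norm $p$. Since $[F:\Q]=2\dim A$, the field $F$ is its own centralizer in $\End_{\F_p}(\Ap)\otimes\Q$, so it contains the Frobenius endomorphism $\varphi$ of $\Ap$; see \cite{SeTa68}. Suppose that $\Ap$ contains an elliptic curve $E$ over $\F_p$, with Frobenius trace $a$. The element $\varphi^2-a\varphi+p$ of $F$ kills $E$, so it is not invertible and must be zero. As $a^2<4p$, the field $F$ contains an imaginary quadratic field. It also contains a real quadratic field, so it is biquadratic.

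The CM type of $A$ therefore has the form $\{\sigma,\sigma\circ h\}$, where $h\in\Gal(F/\Q)$ is an involution other than complex conjugation. It is thus induced from the imaginary quadratic field fixed by $h$. An abelian variety with an induced CM type is not absolutely simple \cite[\S8.2]{Sh98}, which is a contradiction. Hence only primes of degree greater than $1$ contribute to $\pis(x)$. \qed

\section{Final remarks}\label{sec-final}

\subsection{Wang's exponents}
One can also obtain \eqref{column} by inserting $|\cC|\le|P(\ell)|/8\le\ell^{10}$ into the general Chebotarev estimates of \cite{LaOd77} under GRH, or of \cite{MuMuSa88} under GRH and AHC. These give $\kappa=10$ and $\kappa=5$, and \eqref{final} then returns exactly (a) and (b). The improvement to $\kappa=4$ comes from counting primes in the field of definition of a flag.

\subsection{Lines in place of flags}
For splitting over $\F_\fp$ itself, it is enough to count lines.

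\begin{proposition}
Let $A$ be as in Theorem \ref{main}. Under GRH, $\pis(x)\ll_{A,K}x^{\frac{13}{14}}(\log x)^{\frac17}$.
\end{proposition}
\begin{proof}
Take $\kappa=3$ in the proof of Theorem \ref{main}. Replace $\delta(\fp,\ell)$ by the number $r(\fp,\ell)$ of lines of $A[\ell]$ fixed by $\Frob_\fp$, with $r(\fp,\ell)=0$ if $\fp\mid\ell$. The Galois group permutes the $O(\ell^3)$ lines transitively. If $K'$ is the field of definition of one of them, then, as in Lemma \ref{fixed},
\[
\sum_{\fp\in\cA}r(\fp,\ell)\le\pi_{K'}(x)=\Li(x)+O\big(z^3x^{\frac12}\log x\big)\qquad(z<\ell<2z).
\]

Now fix $\fp$, write $P_{A,\fp}=f_1\cdots f_k$ with each $f_i$ monic and irreducible, and put $L_i=\Q[X]/(f_i)$. Then $|d_{L_i}|\le D_\fp$. If $\ell\nmid D_\fp$, then $\Frob_\fp$ is semisimple on $A[\ell]$, being annihilated by a separable polynomial. So $r(\fp,\ell)$ is at least the number of roots of $P_{A,\fp}$ in $\F_\ell$, counted with multiplicity. By Dedekind's factorization theorem this number is $\sum_i\nu_{L_i}(\ell)$. As in \eqref{row}, it follows that
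\[
\sum_\ell r(\fp,\ell)w(\ell)\ge k-O\big(z^{-\frac12}\log x\big).
\]
We always have $k\ge1$, and $k\ge2$ if $\Ap$ splits over $\F_\fp$. Summing the last display over $\fp$, and the previous one against $w(\ell)$, gives the bound \eqref{final} for $\pis(x)$ with $\kappa=3$.
\end{proof}

\end{document}
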